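# Yield stress and hardening in the extremal model of amorphous plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal model of amorphous plasticity is studied analytically in two dimensions, with its full long-range, sign-changing elastic interaction. The macroscopic yield stress is proved to lie between two explicit single-site quantities. For thresholds uniform in $[0,1]$ and slips of small amplitude $a$, its distance to the largest threshold is of exact order $\sqrt a$. This holds for the dipolar and quadrupolar kernels up to strains exponentially large in the system size, and for the dipolar kernel in the steady state as well. The hardening curve is obtained in closed form at small $a$, uniformly in the system size. On the original bond lattice, the lower bound and the hardening law hold unchanged, and an upper bound is proved at finite strain.

---

Plastic flow in a glass is carried by local rearrangements that interact through the surrounding elastic medium [1,2]. Baret, Vandembroucq and Roux [3] reduced this picture to a lattice of random thresholds driven by an extremal rule. They found numerically a hardening transient, followed by a depinning transition at a macroscopic yield stress $\sigma^*$. Such models have since become standard [4]. Their soft modes [5] and scaling relations [6] have been analyzed, and mean-field versions have been solved [7].

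For the yield stress itself, the closest work is that of Talamali *et al.* [8]. With thresholds uniform in $[0,1]$ and slips uniform in $[0,a]$, they measured $1-\sigma^*\propto a^{0.48}$ and a hardening strain $\propto a^{0.85}$. They also sketched a first-passage argument suggesting a square root for both. Recent lattice studies of the flow stress rest on simulations and scaling arguments [9], while recent theorems concern band formation in media without disorder [10]. We know of no proof that the model has a nontrivial yield stress in finite dimension. Below we give one, and show that the two exponents are $1/2$ and $1$.

We consider $N$ sites. Each site carries thresholds $\gamma_0,\gamma_1,\dots$ and slips $\eta_0,\eta_1,\dots$, all independent. After $n$ slips its threshold is $\gamma_n$ and its plastic strain is $p=S_n=\eta_0+\dots+\eta_{n-1}$. The slips are uniform in $[0,a]$. The thresholds have a common continuous law of finite variance, with $M(\beta)=\langle e^{\beta\gamma}\rangle$ finite for some $\beta>0$. "Uniform thresholds" means uniform in $[0,1]$.

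Under a load $\Sigma$ the local stress is $\Sigma+\sigma_i^{el}$, where $\sigma^{el}=-Kp$. The matrix $K$ is symmetric and positive semidefinite, it vanishes on uniform fields, and $K_{ii}\le k$ with $k$ independent of $N$. In Ref. [3] the sites are the bonds of a periodic square lattice tilted at $45^\circ$. With unit stiffness, $K$ is then the orthogonal projector on equilibrated stress fields of zero mean. Its rank is $N/2$, and $K_{ii}=k=1/2$. Later work [5,8] discretizes the kernel in Fourier space on an $L\times L$ torus. For anti-plane and plane shear this gives, respectively, the dipolar and quadrupolar kernels

$$
\hat K(q)=\frac{2q_x^2}{|q|^2},\qquad \hat K(q)=\frac{2(q_x^2-q_y^2)^2}{|q|^4},\tag{1}
$$

with $q\in(-\pi,\pi]^2$ and $\hat K(0)=0$. Their diagonal entries are $1-1/N$ and $4-\pi+o(1)$, so for large $L$ we take $k=1$ and $k=0.86$. All three kernels have norm at most 2.

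The system starts from $p=0$. Let $n_i$ be the number of slips made by site $i$, and set

$$
\sigma_c(t)=\min_i\,\big[\gamma_{i,n_i}-\sigma_i^{el}\big],\qquad \sigma^*(t)=\max_{s\le t}\sigma_c(s).\tag{2}
$$

At each step the minimizing site slips once. Under a constant load $\Sigma$, the system jams at the first time $T(\Sigma)$ at which $\sigma_c>\Sigma$.

For elastic interfaces, pinning is proved by constructing a barrier that the front cannot cross [11]. This relies on the no-passing property [12], which fails here because a slip unloads part of the medium. We use an energy balance instead.

Let $J$ be the index $n\ge0$ that maximizes $\gamma_n-2kS_n$ at a single site. For the kernels (1), let $\ln\lambda$ be the mean of $\ln\hat K$ over $(-\pi,\pi]^2$. Define

$$
\Sigma_-=\langle\gamma_J-kS_J\rangle-\frac{ka}{3},\qquad
\Sigma_+=\inf_{\beta>0}\frac1\beta\ln\left[\frac{2M(\beta)}{\lambda}\Big(\frac1{\beta a}+k\Big)\right].\tag{3}
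$$

Our main result is the following, where $C,c>0$ do not depend on the system size.

*(i) For every kernel and every $\Sigma<\Sigma_-$, $\langle T(\Sigma)\rangle\le CN$, and $T(\Sigma)\le CN$ with probability tending to one as $N\to\infty$.*

*(ii) For the kernels (1) and every $\Sigma>\Sigma_+$, the probability that $T(\Sigma)\le e^{cL}$ is at most $e^{-cN}$ for large $L$.*

*(iii) For uniform thresholds, $\Sigma_+<1$ for every $a$. As $a\to0$,*

$$
1-\Sigma_+\ge\Big(\frac{\sqrt{2\lambda}}{e}-o(1)\Big)\sqrt a,\qquad
1-\Sigma_-=\Big(\frac34\sqrt{\frac{\pi k}{2}}+o(1)\Big)\sqrt a.\tag{4}
$$

Thus, for the kernels (1), the plateau of $\sigma^*(t)$ lies in any prescribed neighborhood of $[\Sigma_-,\Sigma_+]$ throughout $CN\le t\le e^{cL}$, with probability tending to one.

To prove (i), call $n$ a *record* of a site if $\gamma_n+2kS_n\ge\gamma_l+2kS_l$ for all $l<n$. Records of this kind describe a single particle pulled by a spring [13]. The key observation is that they also constrain the interacting system: *a site selected at a record keeps being selected until it reaches its next record.*

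Indeed, suppose that site $i$ is selected at the record $r$, with $\sigma_c=\sigma_b$. Suppose that it has since slipped alone by $\xi=S_n-S_r$ without meeting another record. Then $\gamma_n<\gamma_r-2k\xi$, so its entry in the minimum (2) is

$$\sigma_b+\gamma_n-\gamma_r+K_{ii}\xi<\sigma_b-k\xi .$$

Positive semidefiniteness gives $|K_{ji}|\le k$, so every other entry is at least $\sigma_b-k\xi$. Site $i$ is therefore selected again. Since $0$ is a record, the whole evolution splits into *bursts*, each taking one site from a record to the next.

Let $r$ be the last record not exceeding $n$, and define

$$
g_n=\gamma_r-2k(S_n-S_r),\qquad h_n=g_n+k(S_n-S_r),\qquad D_n=\sum_{l<n}\eta_l\Big(h_l-\frac{k\eta_l}{2}\Big).\tag{5}
$$

These quantities depend only on the disorder of one site. Note that $h_n\ge g_n$ and $g_{n+1}=\max(\gamma_{n+1},\,g_n-2k\eta_n)$.

During a burst, $(Kp)_i=\sigma_b-\gamma_r+K_{ii}(S_n-S_r)\le\sigma_b-h_n$. A slip $\eta$ changes the elastic energy $W=\frac12p\cdot Kp\ge0$ by $\eta(Kp)_i+K_{ii}\eta^2/2$. Summing over the steps gives

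$$
W(t)+\sum_iD_{i,n_i}\le\sum_{s<t}\sigma_b(s)\,\eta(s),\tag{6}
$$

with equality if $K_{ii}=k$. Here $\eta(s)$ is the slip at step $s$, and $\sigma_b(s)\le\sigma^*(s)$ is the load that started its burst.

It remains to estimate $D_n$. Extend the disorder to negative indices. Define $h_n^{(\ell)}$ as in (5), with $r$ now maximizing $\gamma_l+2kS_l$ over $n-\ell\le l\le n$. Enlarging this window can only raise $g_n$ and move $r$ backwards. Hence $h_n^{(\ell)}$ is nondecreasing in $\ell$, and $h_n\ge h_n^{(\ell)}$ for $n\ge\ell$. By reversal of the indices and monotone convergence, $\langle h_n^{(\ell)}\rangle\to\langle\gamma_J-kS_J\rangle$.

The slip $\eta_n$ is independent of $h_n^{(\ell)}$, with $\langle\eta\rangle=a/2$ and $\langle\eta^2\rangle=a^2/3$. For $\Sigma<\Sigma_-$ we can therefore fix $\ell$ and $c>0$ so that the variables $c+\eta_n(\Sigma-h_n^{(\ell)}+k\eta_n/2)$ have a negative mean. Within each residue class of $n$ modulo $\ell+1$ they are independent and identically distributed. A random walk with negative drift and finite variance has a supremum of finite mean [14]. The first $\ell$ terms of $D_n$ are integrable, so

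$$Y=\sup_{n\ge0}\,[\,cn+\Sigma S_n-D_n\,]$$

has a finite mean. Since $\sum_in_i=t$, Eq. (6) gives

$$
\sum_{s<t}[\sigma_b(s)-\Sigma]\,\eta(s)\ge ct-\sum_iY_i.\tag{7}
$$

The left side is nonpositive for $t\le T(\Sigma)$, so $cT(\Sigma)\le\sum_iY_i$. The $Y_i$ are independent, with a common law that does not depend on $N$. Taking the mean, and using the law of large numbers, proves (i).

To prove (ii) we count jammed states, an idea used for elastic manifolds in Ref. [15]. Here the count must accommodate zero modes and sites that have never slipped. We first show that the measure $U(dp)=\sum_{n\ge0}P(S_n\in dp)$ satisfies

$$
U(dp)\le\frac2a\,dp+\nu(dp),\qquad \nu(\mathbb R)\le2.\tag{8}
$$

By scaling take $a=1$. Then $U$ is a unit atom at $0$ plus a density $u$, which equals $e^x$ on $[0,1]$. For $x>1$ the renewal equation gives $u(x)=\int_0^1u(x-s)\,ds$. There is exactly one last point $S_n$ below $x$, so $\int_0^1(1-s)u(x-s)\,ds=1$. Thus $v=u-2$ obeys $v(x)=\int_0^1(2s-1)v(x-s)\,ds$, whence $\int_1^X|v|\le\frac12\int_0^X|v|$ for every $X>1$. It follows that $\int_0^\infty|v|\le2\int_0^1|e^x-2|\,dx<1$, which proves (8).

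Now fix $\beta,\kappa,E>0$ and put $H=K+\kappa I$. Consider any slip numbers $(n_i)$ that give a stable state at load $\Sigma$ with mean plastic strain at most $E$. Since $p\ge0$, the variables $z_i=\Sigma-(Hp)_i$ satisfy $z_i\le\gamma_{i,n_i}$. They also satisfy $\sum_iz_i\ge N(\Sigma-\kappa E)$. Averaging over the thresholds and then over the slips, the number $\mathcal N$ of such states obeys

$$
\langle\mathcal N\rangle\le e^{-\beta N(\Sigma-\kappa E)}\int\prod_i\varphi(z_i)\,U(dp_i),\qquad\varphi(z)=e^{\beta z}P(\gamma\ge z).
$$

We have $\sup\varphi\le M$ and $\int\varphi=M/\beta$. Insert (8) and expand over the set $A$ of sites that receive Lebesgue measure. With the other coordinates fixed, the map $p_A\mapsto z_A$ has Jacobian $\det H_A$, a principal minor. The term indexed by $A$ is thus at most

$$\Big(\frac{2M}{\beta a}\Big)^{|A|}\frac{(2M)^{N-|A|}}{\det H_A}.$$

The Fischer and Hadamard inequalities for positive definite matrices [16] give $\det H\le(k+\kappa)^{N-|A|}\det H_A$. Summing over $A$,

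$$
\langle\mathcal N\rangle\le\frac{1}{\det(K+\kappa I)}\left[2M(\beta)\,e^{-\beta(\Sigma-\kappa E)}\Big(\frac1{\beta a}+k+\kappa\Big)\right]^N.\tag{9}
$$

This bound does not depend on the order in which sites slip.

The kernels (1) have at most $2L$ zero modes. The product of their other eigenvalues is $\lambda^Ne^{o(N)}$, because $\ln\hat K$ is a combination of $\ln|q_x|$, $\ln|q_x\pm q_y|$ and $\ln|q|$, whose Riemann sums converge. Over the unit square, $\ln x$, $\ln|x^2-y^2|$ and $\ln(x^2+y^2)$ have means $-1$, $2\ln2-3$ and $\ln2-3+\pi/2$. Hence $\lambda=e^{1-\pi/2}$ in the dipolar case and $\lambda=8e^{-\pi}$ in the quadrupolar case.

Given $\Sigma>\Sigma_+$, choose $\beta$ so that $\beta\Sigma$ exceeds the logarithm in (3), and call the excess $4c$. During $e^{cL}$ steps the mean strain is at most $E=ae^{cL}/N$. Take $\kappa=e^{-cL}$. Then $\kappa E\to0$ and $\det(K+\kappa I)\ge\lambda^Ne^{-2cN+o(N)}$. Equation (9) gives $\langle\mathcal N\rangle\le e^{-2cN+o(N)}$, which proves (ii).

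For (iii), uniform thresholds have $M(\beta)\le e^\beta/\beta$. Taking $\beta$ large shows that $\Sigma_+<1$. Taking $\beta=e\sqrt{2/(\lambda a)}$ gives the first part of (4).

For the second part, the points $(x,s)=(1-\gamma_n,S_n)/\sqrt a$ converge as $a\to0$ to a Poisson process of intensity 2 in the quadrant. In that process $Z=\min(x+2ks)$ has tail $e^{-z^2/2k}$ and mean $\sqrt{\pi k/2}$. Given $Z$, the minimizer is uniform on the segment $x+2ks=Z$, so $x+ks$ has conditional mean $3Z/4$. Means converge because $x+ks\le Z$ at the minimizer and $Z$ has a uniformly Gaussian tail. Indeed $S_n\le an$ gives, for $z\sqrt a\le1$,

$$P(Z>z)\le\exp\Big[-\sum_{n\ge0}(z\sqrt a-2kan)_+\Big]\le e^{-z^2/4k},$$

and the probability vanishes for larger $z$. This completes the proof of (iii).

The bounds also determine how the yield stress depends on the threshold law. Let $x_a$ solve $\langle(\gamma-x_a)_+\rangle=ka$. At the first $n$ with $\gamma_n>x_a$, the mean of $\gamma_n-2kS_n$ is $x_a+ka$. The maximum over $n$ is no smaller, so

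$$\Sigma_->x_a.\tag{10}$$

If $\gamma\le1$ and $P(\gamma>1-x)\asymp x^\alpha$, then $1-x_a\asymp a^{1/(1+\alpha)}$ and $M(\beta)\le Ce^\beta\beta^{-\alpha}$. Choosing $\beta$ as a large multiple of $a^{-1/(1+\alpha)}$ gives $1-\Sigma_\pm\asymp a^{1/(1+\alpha)}$.

For a Weibull law $P(\gamma>x)=\exp(-x^m)$ with $m>1$, the two bounds agree to leading order as $a\to0$: $\Sigma_\pm\sim X=[\ln(1/a)]^{1/m}$. Indeed $x_a\sim X$, and for $\beta=mX^{m-1}$ Laplace's method gives $\ln M(\beta)\sim(m-1)X^m$.

We now turn to hardening, with uniform thresholds from here on. Without interactions, site $i$ would stop at the first index $\tau_i(\Sigma)$ whose threshold exceeds $\Sigma$. Put $\delta=1-\Sigma$. Then $\langle\tau_i\rangle=n_0(\Sigma)=\Sigma/\delta$ and $\langle\tau_i^2\rangle\le2/\delta^2$. It is not obvious that interactions can be neglected in a large system, since $\sum_j|K_{ij}|$ diverges with its size. The following statement shows that they can, until the load is within $O(\sqrt a)$ of 1.

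*Let $k\le1$, $\|K\|\le2$, $0\le\Sigma<1$ and $\rho=a/\delta^2\le1/64$. At time $T(\Sigma)$, the slip numbers and the mean plastic strain $\varepsilon_p$ satisfy*

$$
\frac1N\sum_i\big\langle|n_i-\tau_i|\big\rangle\le\frac{C\rho^{1/8}}{\delta},\qquad
\langle\varepsilon_p\rangle=\frac a2\,\frac{\Sigma+O(\rho^{1/8})}{1-\Sigma},\tag{11}
$$

*with numerical constants, for every $N$.*

In particular, the strain at half the yield stress is asymptotic to $a/2$. The value $0.85$ measured in Ref. [8] is therefore an effective exponent.

To prove (11), assume first only that $\delta\ge4\sqrt a$. By (10), $\Sigma_->1-\sqrt{2ka}>\Sigma$, so $\langle T(\Sigma)\rangle$ is finite. At time $T(\Sigma)$ define

$$
n(\Sigma)=\frac{\langle T\rangle}N,\quad w(\Sigma)=\frac{\langle W\rangle}N,\quad d(\Sigma)=\frac1N\sum_i\langle(\tau_i-n_i)_+\rangle,\quad\Delta(\Sigma)=\int_0^\Sigma d(z)\,dz .
$$

Wald's identity gives $\langle\varepsilon_p\rangle=an/2$.

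For $\Sigma\le\Sigma'<1$, let $V(g)=\frac a2\int_g^{\Sigma'}dz/P(\gamma>z)$ if $g\le\Sigma'$, and $V(g)=0$ otherwise. This function has Lipschitz constant $a/[2(1-\Sigma')]$. Averaging over a fresh threshold gives

$$\langle V(\max(g,\gamma))\rangle=V(g)-\tfrac a2(\Sigma'-g)_+.$$

Consider $Q=\sum_i[\Sigma p_i-D_{i,n_i}+V(g_{i,n_i})]$. By (5), given the past, its mean increment in one step is at most

$$
\frac a2(\Sigma-g)+\frac{ka^2}6+\frac{ka^2}{2(1-\Sigma')}-\frac a2(\Sigma'-g)
\le-\frac a2\Big[\Sigma'-\Sigma-\frac{2a}{1-\Sigma'}\Big].
$$

Initially $\langle Q\rangle=\frac{Na}2\int_0^{\Sigma'}n_0$. At time $T(\Sigma)$, Eq. (6) gives

$$
Q\ge W+\sum_{s<T(\Sigma)}[\Sigma-\sigma^*(s)]\,\eta(s)=W+\int_0^\Sigma\sum_{s<T(z)}\eta(s)\,dz .
$$

The increments of $Q$ are bounded, so optional stopping yields

$$
\int_0^\Sigma n+\frac{2w}a+\Big[\Sigma'-\Sigma-\frac{2a}{1-\Sigma'}\Big]n(\Sigma)\le\int_0^{\Sigma'}n_0.\tag{12}
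$$

Choose $\Sigma'=\Sigma+\delta/2$. The bracket is then at least $\delta/4$. Since $n_0-n\le d$ and $\int_\Sigma^{\Sigma'}n_0\le\ln2$, we obtain

$$
\frac{2w}a+\frac{\delta\,n}4\le1+\Delta.\tag{13}
$$

As in the theory of rate-independent systems [17], we complement this energy bound with stability. In the jammed state, a site with $\sigma_i^{el}\ge-u$ has $n_i\ge\tau_i(\Sigma-u)$. Hence for every $u>0$,

$$
(\tau_i-n_i)_+\le\tau_i(\Sigma)-\tau_i(\Sigma-u)+\tau_i(\Sigma)\,|\sigma_i^{el}|/u .
$$

We have $\sum_i(\sigma_i^{el})^2\le2\|K\|W\le4W$. The Cauchy–Schwarz inequality then gives $d\le u/\delta^2+\sqrt{8w}/(u\delta)$. Optimizing in $u$ and using (13),

$$
d\le2(8w)^{1/4}\delta^{-3/2}\le3a^{1/4}\delta^{-3/2}(1+\Delta).
$$

Since $d$ is the derivative of $\Delta$, integration gives $\ln(1+\Delta)\le6\rho^{1/4}$. Therefore $\Delta\le C\rho^{1/4}$, $d\le C\rho^{1/4}/\delta$ and $n\le C/\delta$.

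Next take $\Sigma'=\Sigma$ in (12). This gives $\int_0^\Sigma(n-n_0)\le C\rho$, and hence $\int_0^\Sigma(n-n_0)_+\le C\rho+\Delta\le C'\rho^{1/4}$. When $\delta\ge8\sqrt a$, we may apply this bound at the load $\Sigma+u$ with $u=\delta\rho^{1/8}/2$. On $[\Sigma,\Sigma+u]$ the function $n$ is nondecreasing, while $n_0$ grows by at most $2u/\delta^2$. Thus

$$n(\Sigma)-n_0(\Sigma)\le\frac{2u}{\delta^2}+\frac{C\rho^{1/4}}u\le\frac{C'\rho^{1/8}}\delta .$$

The first quantity in (11) equals $n-n_0+2d$, so (11) follows.

Soft modes distinguish the bond lattice of Ref. [3] from the kernels (1). Half of its modes cost no energy, so we only have $\det(K+\kappa I)\ge\kappa^{N/2}$. Let $s\ge1$ with $as^{2/3}\le1/100$, and apply (9) with

$$E=s\sqrt a,\qquad\beta=9s^{1/3}/\sqrt a,\qquad\kappa=1/(\beta E),\qquad\Sigma=1-1/\beta.$$

The factor per site is at most $6e^2\big(\frac1{81}+\frac{11}{162}\sqrt a\,s^{1/3}\big)<0.9$. Thus, with probability at least $1-0.9^N$,

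$$
\sigma^*(t)\le1-\frac{\sqrt a}{9s^{1/3}}\qquad\text{as long as }\varepsilon_p\le s\sqrt a.\tag{14}
$$

Conversely, by (11) the load $1-8\sqrt a$ is reached at a mean strain $O(\sqrt a)$. The square-root scale therefore governs this lattice too, at strains of the order of the hardening transient.

One quantity is known exactly on the bond lattice at infinite strain. The active site has $\sigma_i^{el}\ge\max_j\sigma_j^{el}-1$, so $W$ decreases whenever this maximum exceeds $1+ka/2$. Since $\sigma^{el}$ has zero sum, $W$ stays bounded at fixed $N$. Also, $h_n$ eventually coincides with the stationary sequence $\lim_\ell h_n^{(\ell)}$, so $D_n/S_n\to\Sigma_-$ by the ergodic theorem. Equality in (6) now shows that *the slip-weighted time average of $\sigma_b$ converges almost surely to $\Sigma_-$, for every $N$.*

For the parameters of Ref. [3], $a=1$ and $k=1/2$, we get $\Sigma_-\ge\langle\max(\gamma_0,\gamma_1-\eta_0)\rangle-1/6=3/8$. This is consistent with the yield stress $0.517$ reported there.

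We finally consider the distribution of $\sigma_c$ in the steady state, whose upper edge served in Ref. [3] to measure the yield stress. Statement (ii) does not cover it, because $t\to\infty$ is now taken before $L\to\infty$. Let $F_t(\Sigma)$ be the mean fraction of the times $0,\dots,t$ at which $\sigma_c>\Sigma$.

*For every kernel and every $\Sigma<\Sigma_-$, $\liminf_{t\to\infty}F_t(\Sigma)$ is bounded below by a positive constant independent of $N$. For the dipolar kernel there is a numerical constant $c_1>0$ such that, for all $a\le1$, $L\ge3$ and $t$,*

$$
F_t(1-c_1\sqrt a)\le L\,2^{-L}.\tag{15}
$$

In the dipolar case, every limiting distribution of $\sigma_c$ thus has its upper edge in $[\Sigma_-,\,1-c_1\sqrt a]$.

The first assertion follows from (7). A burst ends once $2k\xi\ge1$, so its total slip is at most $a+1/(2k)$. Moreover $\sigma_c\le1$. The left side of (7) is therefore at most $(1-\Sigma)[a+1/(2k)]$ times the number of times with $\sigma_c>\Sigma$.

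For (15) we use the fact that the soft modes of the dipolar kernel are the rows parallel to $x$. The internal stress sums to zero along each row. If $\sigma_c>1-\delta$, then $\sigma_i^{el}\le\delta-(1-\gamma_{i,n_i})$ at every site. Every row then satisfies

$$
\sum_x(1-\gamma_{x,n_x})\le\delta L,\qquad\sum_x|\sigma_x^{el}|\le2\delta L.\tag{16}
$$

By (1), the second difference of $p$ along $x$ is the convolution of $\sigma^{el}$ with the kernel of symbol

$$(1-\cos q_x)+q_y^2\,\frac{1-\cos q_x}{q_x^2}.$$

Each one-variable factor, extended periodically, is continuous and piecewise smooth, so its Fourier coefficients are absolutely summable. This kernel therefore has $\ell^1$ norm at most a constant $b$ independent of $L$. In every row we obtain $\sum_x|p_{x+1}-2p_x+p_{x-1}|\le2b\delta L$. The first differences sum to zero around the row, so $|p_2-p_1|$ obeys the same bound. With (16),

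$$
\sum_{x=1}^L(1-\gamma_{x,n_x})+|p_2-p_1|+\sum_{x=3}^L|p_x-2p_{x-1}+p_{x-2}|\le(1+4b)\delta L.\tag{17}
$$

This condition involves the disorder of one row only. We count its solutions $(n_1,\dots,n_L)$ with $n_1\le t$, bounding the indicator of (17) by the exponential of $\beta$ times the right side minus the left side. Each threshold contributes at most $1/\beta$. We then sum successively over $n_L,\dots,n_2$, using the following consequence of (8):

$$\sup_z\int e^{-\beta|p-z|}\,U(dp)\le\frac4{\beta a}+2 .$$

The mean number of solutions is at most

$$
(t+1)\left[e^{\beta(1+4b)\delta}\Big(\frac4{\beta^2a}+\frac2\beta\Big)\right]^L .
$$

For $\beta=8/\sqrt a$ the inner parenthesis is at most $5/16$. With $\delta=c_1\sqrt a$ and $8(1+4b)c_1=\ln(8/5)$, the mean number is at most $(t+1)2^{-L}$.

To each time with $\sigma_c>1-\delta$, associate the row that has just slipped, together with its slip numbers (at time 0, take any row). These numbers solve (17). Slip numbers never decrease, so different times give different pairs. Summing over the $L$ rows proves (15).

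In summary, the extremal rule forces each site to advance from one record of its own disorder to the next. This gives a lower bound on the dissipated energy that is insensitive to the signs of the elastic interaction. Together with a count of jammed states, it establishes a jammed and a flowing regime, fixes the scaling of the yield stress, and determines the hardening curve. The constants are collected in Table I.

Several questions remain open. We have not shown that the yield stress converges to a single value inside $[\Sigma_-,\Sigma_+]$, nor removed the dependence on strain from the bond-lattice bound (14). The steady-state bound (15) is proved for the dipolar kernel only, since quadrupolar bands cross one another. The anisotropic critical exponents measured in Ref. [3] would require control of the correlations between bursts, which the present arguments avoid.

| Kernel | $k$ | $\lambda$ | $(1-\sigma^*)/\sqrt a$ at least | $(1-\sigma^*)/\sqrt a$ at most |
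|---|---|---|---|---|
| Dipolar | $1$ | $e^{1-\pi/2}$ | $0.39$ | $0.94$ |
| Quadrupolar | $0.86$ | $8e^{-\pi}$ | $0.30$ | $0.88$ |
| Bond lattice | $1/2$ | – | see Eq. (14) | $0.67$ |

TABLE I. Proved bounds on the plateau of $\sigma^*(t)$ for uniform thresholds, with $L\to\infty$ followed by $a\to0$.

---

[1] V. V. Bulatov and A. S. Argon, Modell. Simul. Mater. Sci. Eng. **2**, 167 (1994).

[2] M. L. Falk and J. S. Langer, Phys. Rev. E **57**, 7192 (1998).

[3] J.-C. Baret, D. Vandembroucq and S. Roux, Phys. Rev. Lett. **89**, 195506 (2002); arXiv:cond-mat/0206523.

[4] A. Nicolas, E. E. Ferrero, K. Martens and J.-L. Barrat, Rev. Mod. Phys. **90**, 045006 (2018).

[5] B. Tyukodi, S. Patinet, S. Roux and D. Vandembroucq, Phys. Rev. E **93**, 063005 (2016); arXiv:1502.07694.

[6] J. Lin, E. Lerner, A. Rosso and M. Wyart, Proc. Natl. Acad. Sci. USA **111**, 14382 (2014).

[7] P. Hébraud and F. Lequeux, Phys. Rev. Lett. **81**, 2934 (1998); J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).

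[8] M. Talamali, V. Petäjä, D. Vandembroucq and S. Roux, C. R. Mécanique **340**, 275 (2012); arXiv:1005.2463, Sec. 4.

[9] A. Elgailani, D. Vandembroucq and C. E. Maloney, arXiv:2603.22684.

[10] H. Olbermann and H. Schönberger, arXiv:2609.37584.

[11] N. Dirr, P. W. Dondl and M. Scheutzow, arXiv:0911.4254; L. Courte, P. Dondl and M. Ortiz, arXiv:2106.00798.

[12] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[13] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).

[14] J. Kiefer and J. Wolfowitz, Ann. Math. Statist. **27**, 147 (1956).

[15] Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Ann. Phys. **397**, 1 (2018); Y. V. Fyodorov and P. Le Doussal, arXiv:1908.09217.

[16] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 7.8.

[17] A. Mielke and T. Roubíček, *Rate-Independent Systems* (Springer, 2015).
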